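\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,array,tabularx}
\usepackage{algorithm,algpseudocode}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Op}{\mathcal O}
\DeclareMathOperator{\artanh}{artanh}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1\linewidth}}
\title{Poisson Replacement for Online Matching with Arbitrary Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.} We study online bipartite matching in which every resource has its own arbitrary distribution of usage durations. With one unit of each resource, the best known competitive ratios are $0.511966$ for equal weights and $0.500034$ for arbitrary weights. We give a policy that achieves $8/15\approx0.5333$ and $0.505$, respectively, against the stronger fluid LP benchmark. The policy simulates a Poisson number of copies of each resource, and each copy cancels the claims of the one before it. When the physical supply is itself Poisson, with any means, no cancellation is needed. We show that Perturbed Greedy then attains the optimal ratio $1-1/e$ for all weights and all usage distributions, without knowing the distributions. With exactly one unit of each resource, it approaches $1-1/e$ against fractional allocations that put little mass on each edge. Whether $1-1/e$ is attainable on every unit-inventory input remains open.
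\par\smallskip
\noindent\textbf{Keywords.} Online matching, reusable resources, stochastic usage durations, Poisson processes.
\par\smallskip\hrule}

\section{Introduction}
A platform assigns arriving requests to compatible resources. Each assignment earns the weight of the resource and occupies it for a random duration whose distribution depends on the resource. The requests are fixed by an oblivious adversary. Greedy earns half of the offline benchmark \cite{gong}, and the optimal ratio $1-1/e$ is approached when every resource has many units \cite{giu}. For single units, Cheng \cite{cheng} attained $1-1/e$ when all resources share one deterministic duration, answering a question of Delong et al.\ \cite{delong}. The general problem is a prominent open direction \cite{bei,nu}. The first ratios above $1/2$ for it are due to Bei, Tang and Wu \cite{bei}, who obtained $0.511966$ for equal weights and $0.500034$ for arbitrary weights.

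We approach the general problem by giving up the comparison between a run with a resource and a run without it, on which the analyses in \cite{djk,delong,cheng} rest. If the units of a resource form a Poisson process, the competition faced by one unit has the same law as the actual run, so there is nothing to compare. This gives $1-1/e$ for Poisson supply. A policy that we call \emph{Poisson replacement} keeps the same identity while using only one physical unit, at a cost in the ratio. We do not reach $1-1/e$ in the worst case with exactly one unit.

\paragraph{Contributions.}
\emph{One unit and arbitrary distributions.}
Poisson replacement earns at least $8/15$ of the fluid LP for equal weights, and at least $0.505$ of it for arbitrary weights (Theorem~\ref{thm:main}). The margins over $1/2$ are about $2.8$ and $147$ times those of \cite{bei}. The policy needs samples from the usage distributions and solves no optimization problem.

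\emph{The optimal ratio for Poisson supply.}
Suppose that each resource has an independent Poisson number of units. For all means, weights and usage distributions, Perturbed Greedy is $(1-1/e)$-competitive, and no policy does better (Theorem~\ref{thm:poisson}). The means need not be large. When they all equal one, the benchmark is exactly the unit-inventory LP.

\emph{Spread allocations.}
With exactly one unit of each resource, Perturbed Greedy earns a fraction $1-1/e-O(\sqrt{\varepsilon\log(1/\varepsilon)})$ of every feasible allocation whose entries are at most $\varepsilon$ (Theorem~\ref{thm:spread}). This is the rate of \cite{giu} with $\varepsilon$ in place of the inverse capacity, but no two units need be alike.

\paragraph{Why does deleting a resource no longer help?}
The usual analysis shows that deleting a resource cannot raise the winning bid at a later request. Two different durations already break this. Let $i$ never return, let $j$ have duration two, and let $i$ outbid $j$.
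\[
\begin{array}{lccc}
 \text{slot and menu}&1:\{i,j\}&2:\{j\}&3:\{i,j\}\\
 \text{with }i&i&j&\text{rejected}\\
 \text{without }i&j&\text{rejected}&j
\end{array}
\]
The early use of $i$ shifts the schedule of $j$. As a result, the last request has a competitor only in the run where $i$ has not been used. With a common duration, no resource is used twice while $i$ is busy, and Cheng's window coupling relies on this fact.

\paragraph{Replacing instead of adding.}
Reveal the units in decreasing order of bid. With one unit of $i$, the competitors at a given level can behave differently according to whether $i$ has already appeared. With Poisson supply this information is useless, because units of $i$ keep appearing at the same rate. Poisson replacement imitates this with simulated copies. Each new copy of $i$ cancels the claims of the previous one, and only the last copy controls the physical unit. Copies therefore appear at a fixed rate, but a request can lose its claimant.

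\paragraph{The gain over one half.}
If a request may have only one claimant at a time, our analysis gives exactly $1/2$. The gain comes from allowing backup claimants at high levels. There a claim is unlikely to survive, and a second claim is worth as much as the first. The policy permits up to six claimants at the top and reduces this number to one as the level falls. A potential on the set of claimants determines when each reduction should occur.

\paragraph{Prior guarantees and benchmarks.}
Table~\ref{tab:prior} compares the guarantees. The benchmark $\OPT$ knows all requests in advance but chooses each use before seeing its duration. The fluid LP is an upper bound on $\OPT$. Our unit-inventory policy samples durations, as does the weighted policy of \cite{bei}. Their policy for equal weights needs no samples.

\begin{table}[t]
\caption{Guarantees under adversarial arrivals. Weights are arbitrary unless stated.}\label{tab:prior}
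\small
\begin{tabularx}{\linewidth}{@{}L{.24}L{.27}L{.15}>{\raggedright\arraybackslash}X@{}}
\toprule
Method & Inventory and durations & Knowledge of durations & Guarantee\\
\midrule
Greedy \cite{gong} & Unit, arbitrary & None & $1/2$ of $\OPT$\\
Delayed restoration \cite{cheng} & Unit, common deterministic & Common clock & $1-1/e$ of $\LP$\\
Urn-Balance \cite{chow} & At least $C$ units, deterministic & None & $1-(1+1/C)^{-C}$ of $\LP$\\
Goyal et al.\ \cite{giu} & Large, arbitrary & Distributions & $1-1/e-o(1)$ of $\OPT$\\
Ranking \cite{bei} & Unit, arbitrary, equal weights & None & $0.511966$ of $\OPT$\\
Bei et al.\ \cite{bei} & Unit, arbitrary & Samples & $0.500034$ of $\OPT$\\
\midrule
Theorem~\ref{thm:main} & Unit, arbitrary, equal weights & Samples & $8/15$ of $\LP$\\
Theorem~\ref{thm:main} & Unit, arbitrary & Samples & $0.505$ of $\LP$\\
Theorem~\ref{thm:poisson} & Poisson, arbitrary & None & $1-1/e$ of $\LP(\lambda)$\\
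\bottomrule
\end{tabularx}
\end{table}

\paragraph{Ranking and the resource-by-resource view.}
Ranking is due to Karp et al.\ \cite{kvv}, and Perturbed Greedy to Aggarwal et al.\ \cite{agkm}. We split rewards between requests and resources as in Devanur et al.\ \cite{djk}. Bei et al.\ \cite{bei} analyze Ranking one resource at a time and connect it to random-order greedy for coverage \cite{bffg}. We adopt this view, and Lemma~\ref{lem:scan} is the LP form of their residual schedule comparison. Goyal et al.\ \cite{giu} use related couplings, and they also guide a physical allocation by a simulated one. Baek and Wang \cite{bw} improve on $1/2$ when every resource may return in the next slot.

\paragraph{Poisson processes and local search.}
Cheng \cite{cheng} represents a rank as the largest point of a Poisson process. Here every point acts as a copy, and the lowest one is real. The closest algorithmic idea is the Poisson swap process of Ganz Rozenman et al.\ \cite{gkss} for offline submodular maximization. Like the local search of Filmus and Ward \cite{fw}, it gives value to covering an element several times. Both methods would require a resource to find a best schedule for unequal request values, which cannot be done online. Our copies only solve the problem in which each request is either offered or withheld.

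\section{Model and guarantee}\label{sec:model}
Let $I$ be a finite set of resources. Resource $i$ has a known weight $w_i>0$ and a duration distribution $F_i$ on $[0,\infty]$. Write $\bar F_i(a)$ for the probability that a duration exceeds $a$. Requests $t=1,\ldots,T$ arrive at times $a_1\le\cdots\le a_T$, and request $t$ reveals its \emph{menu} $N_t\subseteq I$ of compatible resources. The policy assigns it at once to a free member of $N_t$ or rejects it. An assignment to $i$ at request $s$ earns $w_i$ and has an independent duration $D\sim F_i$. That use keeps $i$ busy at a request $t>s$ exactly when $D>a_t-a_s$. The requests are fixed independently of all random draws, and the policy does not know $T$. Except in Theorem~\ref{thm:poisson}, each resource has one unit.

An allocation $x\ge0$ with $x_{it}=0$ for $i\notin N_t$ is \emph{feasible} if
\begin{equation}\label{eq:lp}
 \sum_i x_{it}\le1\quad\text{for all }t,\qquad
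 x_{it}+\sum_{s<t}\bar F_i(a_t-a_s)\,x_{is}\le1\quad\text{for all }i,t.
\end{equation}
Let $\LP$ be the maximum of $\sum_{i,t}w_ix_{it}$ over feasible allocations. The assignment probabilities of the benchmark are feasible, since the second expression in \eqref{eq:lp} is the probability that $i$ is in use just after request $t$. Hence $\OPT\le\LP$. For a common deterministic duration, \eqref{eq:lp} is the window LP of \cite{delong,cheng}. Write $c=1-1/e$.

\begin{theorem}[Unit inventory]\label{thm:main}
For arbitrary duration distributions, Algorithm~\ref{alg:main} can be configured so that on every input
\begin{enumerate}
\item $\E[\ALG]\ge\frac8{15}\LP$ if all weights are equal;
\item $\E[\ALG]\ge0.505\,\LP$ for arbitrary weights.
\end{enumerate}
The policy uses the weights, the revealed menus and arrival times, the availability of each resource, and independent samples from the distributions $F_i$.
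\end{theorem}

\emph{Perturbed Greedy} gives each unit of resource $i$ a fixed bid $w_i(1-e^{-z})$, where the values $z$ are independent and uniform on $(0,1)$. It assigns each request to the free compatible unit with the highest bid.

Under \emph{Poisson supply}, resource $i$ has a Poisson number of units with mean $\lambda_i>0$. These numbers are independent and are drawn after the requests have been fixed. Let $\LP(\lambda)$ be the value of \eqref{eq:lp} with $\lambda_i$ on the right side of the second constraint. It bounds the expected reward of a benchmark that also knows the realized supply, because the expected number of units of $i$ in use is at most $\lambda_i$.

\begin{theorem}[Poisson supply]\label{thm:poisson}
Under Poisson supply, Perturbed Greedy satisfies $\E[\ALG]\ge(1-1/e)\LP(\lambda)$ for all weights, means, duration distributions and inputs. No online policy guarantees a larger fraction of the expected benchmark reward, even when all means equal one.
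\end{theorem}

\begin{theorem}[Spread allocations]\label{thm:spread}
Let every resource have one unit and let $0<\varepsilon<c$. For every feasible $x$ with all $x_{it}\le\varepsilon$, Perturbed Greedy satisfies
\[
 \E[\ALG]\ge\Big(c-\varepsilon-\tfrac12\sqrt{\varepsilon\log(1/\varepsilon)}\Big)\sum_{i,t}w_ix_{it}.
\]
\end{theorem}

The duration distributions enter the proofs through one fact. A unit of $i$ \emph{scans} a set $U$ of requests if it accepts every $t\in U$ with $i\in N_t$ at which it is free. Let $g_i(U)$ be its expected number of uses.

\begin{lemma}[Scanning a fixed set]\label{lem:scan}
If $(x_{it})_t$ is nonnegative, vanishes when $i\notin N_t$, and satisfies the second family of constraints in \eqref{eq:lp}, then $g_i(U)\ge\sum_{t\in U}x_{it}$ for every fixed $U$.
\end{lemma}
\emph{Proof.}
Put $f_t=1-\sum_{s\in U,\,s<t}\bar F_i(a_t-a_s)x_{is}$, so that $f_t\ge x_{it}$. Let a comparison unit accept $t\in U$, when free, with probability $x_{it}/f_t$, where $0/0=0$. By induction on $t$, it is free at $t$ with probability $f_t$ and accepts $t\in U$ with probability $x_{it}$.

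Give the $k$th uses of the scanning unit and the comparison unit the same duration $D_k$, and let $\sigma_k$ and $\tau_k$ be their respective requests. We claim that $\sigma_k$ exists and is at most $\tau_k$ whenever $\tau_k$ exists. This is clear for $k=1$. If $\sigma_k\le\tau_k$, then $a_{\tau_{k+1}}-a_{\sigma_k}\ge a_{\tau_{k+1}}-a_{\tau_k}\ge D_k$. The scanning unit therefore accepts $\tau_{k+1}$ unless it has already made its next use. Thus it makes at least as many uses on every realization.\hfill$\square$

\section{Poisson replacement}\label{sec:policy}
The policy has three parameters. The first is a target ratio $\Gamma$. The second is a continuous positive \emph{credit function} $\mu_i$ on $[0,\Gamma w_i]$ for each resource. The third is a family $\Op(b)$ of \emph{open} subsets of $I$ for each level $b\ge0$. Every $\Op(b)$ contains the empty set and is closed under taking subsets, and it changes at only finitely many levels.

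Before the first request, draw for each $i$ an independent Poisson process on $(0,\Gamma w_i)$ with intensity $db/\mu_i(b)$. Each point $b$ is a \emph{copy} $(i,b)$, initially free. The lowest copy of a resource is its \emph{final} copy. A resource with no copy is never used.

\begin{algorithm}[ht]
\caption{Poisson replacement at request $t$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $A\gets\varnothing$.
\For{each copy $(i,b)$ with $i\in N_t$, in decreasing order of $b$}
 \State Set $A\gets A\setminus\{i\}$.
 \If{$A\in\Op(b)$ and the copy is free}
  \State The copy \emph{claims} $t$. Set $A\gets A\cup\{i\}$.
 \EndIf
\EndFor
\State If $A\ne\varnothing$, assign $t$ to a heaviest $j\in A$. The final copy of $j$ stays busy until $j$ returns.
\State Every other copy $(i,b)$ that claimed $t$ stays busy for an independent sample from $F_i$.
\end{algorithmic}
\end{algorithm}

A resource belongs to $A$ after the loop exactly when its final copy has claimed $t$. That copy is busy whenever the physical unit is busy. Hence every assignment is legal.

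\subsection{Revealing the copies by level}\label{sec:reveal}
Each claim by a copy of $i$ receives a fresh duration with law $F_i$, whether that duration is physical or simulated. The claims therefore have the same joint law as if each copy carried its own independent list of durations. We use this representation from now on. The reward at each request is a function of the claims.

Let $A_t(b)$ be the set $A$ at request $t$ after all copies strictly above level $b$ have been processed. By induction over the copies in decreasing order, the sets $A_t(b)$ depend only on the copies above $b$ and their lists. A copy $(i,b)$ scans the set
\begin{equation}\label{eq:offered}
 U_i(b)=\{t:A_t(b)\setminus\{i\}\in\Op(b)\}\ \supseteq\ \{t:A_t(b)\in\Op(b)\}.
\end{equation}
The reward at $t$ is the largest weight in $A_t(0)$, or zero if this set is empty.

We use the Mecke formula \cite[Theorem~4.1]{lastpenrose} in the following form. Let the copies of each resource $i$ form an independent Poisson process with intensity $\nu_i(b)\,db$, each with an independent list. Write $\omega_{>b}$ for all copies above $b$ together with their lists. For every nonnegative or bounded measurable $\varphi$,
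\begin{equation}\label{eq:mecke}
 \E\sum_{\text{copies }(i,b)\text{ of }i}\varphi\big(b,\text{list of }(i,b),\omega_{>b}\big)
 =\int\E\big[\varphi(b,\mathbf D,\omega_{>b})\big]\,\nu_i(b)\,db,
\end{equation}
where $\mathbf D$ is a list of samples from $F_i$ independent of $\omega_{>b}$. The expectation on the right concerns the actual run, including its higher copies of $i$.

Put $B=\Gamma\max_iw_i$. Give each claim of a copy $(i,b)$ the credit $\mu_i(b)$, even if the claim is later cancelled. Let $\alpha_i$ be the expected total credit of the copies of $i$, and set
\[
 \beta_t=\int_0^B\Pr\{A_t(b)\notin\Op(b)\}\,db.
\]

\begin{lemma}[Resource credit]\label{lem:credit}
For every feasible $x$ and every resource $i$, we have $\alpha_i\ge\sum_tx_{it}(\Gamma w_i-\beta_t)$.
\end{lemma}
\emph{Proof.}
Apply \eqref{eq:mecke} to the total credit of a copy. The credit per claim cancels the intensity $1/\mu_i(b)$. With Lemma~\ref{lem:scan} and \eqref{eq:offered}, this gives
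\[
 \alpha_i=\int_0^{\Gamma w_i}\E\,g_i(U_i(b))\,db
 \ge\sum_tx_{it}\int_0^{\Gamma w_i}\Pr\{A_t(b)\in\Op(b)\}\,db.
\]
The last integral is at least $\Gamma w_i-\beta_t$.\hfill$\square$

\subsection{A potential for one request}\label{sec:potential}
It remains to pay for $\alpha_i$ and $\beta_t$ out of the reward. Let $n_{\max}$ be one more than the largest size of an open set at any level. A \emph{state} is a pair $(b,A)$ with $0\le b\le B$, $|A|\le n_{\max}$ and $b\le\Gamma w_i$ for every $i\in A$. The algorithm visits only such pairs.

A \emph{potential} is a function $H$ on states with the following properties. Conditions (P3) and (P4) are required only away from the finitely many breakpoints of $H$ and $\Op$.
\begin{enumerate}
\item[(P1)] $H(b,\varnothing)=b$, and $H(0,A)\le\max_{i\in A}w_i$ for $A\ne\varnothing$.
\item[(P2)] Each $H(\cdot,A)$ is piecewise continuously differentiable and can jump only downward as $b$ increases.
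\item[(P3)] If $A\in\Op(b)$, $i\notin A$ and $b<\Gamma w_i$, then $H(b,A\cup\{i\})\ge H(b,A)+\mu_i(b)$.
\item[(P4)] At every state,
\[
 \partial_bH(b,A)+\sum_{i\in A}\frac{H(b,A)-H(b,A\setminus\{i\})}{\mu_i(b)}\le\one\{A\in\Op(b)\}.
\]
\end{enumerate}
Condition (P3) says that each claim pays for its own credit. We therefore never need to know which copies are free. Condition (P4) accounts for cancellations, whose rates are known exactly.

\begin{proposition}[A potential certifies the ratio]\label{prop:potential}
If a potential exists, then Algorithm~\ref{alg:main} satisfies $\E[\ALG]\ge\Gamma\,\LP$.
\end{proposition}
\emph{Proof.}
Fix $t$. Let $R_t$ be its reward and $C_t$ the total credit of its claims. Follow $H(b,A_t(b))$ as $b$ decreases from $B$ to $0$. By (P1), it starts at $B$ and ends at no more than $R_t$. By (P2), it does not decrease at a breakpoint, and almost surely no copy lies at a breakpoint. A copy $(i,b)$ first lowers it by
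\[
 \ell_i(b)=H(b,A_t(b))-H(b,A_t(b)\setminus\{i\}),
\]
which is zero when $i\notin A_t(b)$. If the copy then claims $t$, (P3) gives an increase of at least $\mu_i(b)$. Thus, almost surely,
\[
 R_t\ge B+C_t-\int_0^B(\partial_bH)(b,A_t(b))\,db-\sum_{\text{copies }(i,b)}\ell_i(b).
\]
The quantity $\ell_i(b)$ is bounded and is determined by $\omega_{>b}$. By \eqref{eq:mecke}, the last sum has expectation $\E\int_0^B\sum_{i\in A_t(b)}\ell_i(b)/\mu_i(b)\,db$. Condition (P4) now gives
\[
 \E R_t\ge B+\E C_t-\int_0^B\Pr\{A_t(b)\in\Op(b)\}\,db=\E C_t+\beta_t.
\]
Sum over $t$ and note that $\sum_t\E C_t=\sum_i\alpha_i$. For every feasible $x$, Lemma~\ref{lem:credit} yields
\[
 \E[\ALG]\ge\Gamma\sum_{i,t}w_ix_{it}+\sum_t\beta_t\Big(1-\sum_ix_{it}\Big)
 \ge\Gamma\sum_{i,t}w_ix_{it}.
\]
Take an optimal $x$.\hfill$\square$

\paragraph{Why one claimant is not enough.}
Suppose that only the empty set is open, and write $H(b,\{i\})=b+h_i(b)$. Condition (P3) requires $h_i\ge\mu_i>0$, and (P4) then requires $h_i'\le-2$. Since $h_i(0)\le w_i$, we must have $\Gamma<1/2$. The choice $h_i=\mu_i=w_i-2b$ attains every such $\Gamma$. To do better, the credit must fall more slowly at high levels. Allowing $K$ claimants will change its slope from $-2$ to $-(1+1/K)$.

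\section{Equal weights}\label{sec:equal}
Let all weights be one, and give all resources the same credit function $\mu$. Starting from level zero, divide the levels into six consecutive \emph{phases}. In phase $K$, a set is open exactly when it has fewer than $K$ members. The function $\mu$ is continuous, with
\[
 \mu(0)=1,\qquad \mu'(b)=-(1+1/K)\quad\text{in phase }K.
\]
For $K\le5$, phase $K$ ends when $\mu$ reaches $m_K$. Here $m_1=e^{-2}$ and $m_K=r_K^{K+1}m_{K-1}$, with the numbers $r_K$ of Table~\ref{tab:phases}. If phase six continued until $\mu$ vanished, it would end at level
\begin{equation}\label{eq:length}
 \sum_{K=1}^6\frac K{K+1}(m_{K-1}-m_K)
 =\frac12+\sum_{K=1}^5\frac{m_K}{(K+1)(K+2)}>0.5334,
\end{equation}
where $m_0=1$ and $m_6=0$. We end it at $\Gamma=8/15$, so $\mu$ is positive on $[0,\Gamma]$. The expected number of copies of a resource is $\int_0^\Gamma db/\mu(b)<7$.

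For $|A|\le6$ define
\begin{equation}\label{eq:equal-H}
 H(b,A)=H_{|A|}(b),\qquad H_n(b)=b+\mu(b)\sum_{j=0}^{n-1}\rho_j(b).
\end{equation}
The coefficient $\rho_n$ is the value of an additional claimant when $n$ are present, in units of the credit. In phase $K$, set $\rho_n=1$ for $n<K$, and let the other coefficients solve
\begin{equation}\label{eq:rho}
 \mu\,\rho_n'=n\rho_{n-1}-(n-1/K)\rho_n,\qquad K\le n\le5.
\end{equation}
In phase one they start from $\rho_1(0)=\cdots=\rho_5(0)=0$. In phase $K\ge2$ they start from the entries in row $K-1$ of Table~\ref{tab:phases}.

\begin{table}[ht]
\caption{Phase parameters. The numbers $r_K$ are exact. The other entries are lower bounds on the values at the end of phase $K$.}\label{tab:phases}
\centering\small
\begin{tabular}{@{}cccccccc@{}}
\toprule
$K$&$r_K$&$m_K$&$\rho_1$&$\rho_2$&$\rho_3$&$\rho_4$&$\rho_5$\\
\midrule
1& &0.1353&1&0.735&0.504&0.335&0.219\\
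2&0.822&0.0751&1&1&0.865&0.706&0.560\\
3&0.912&0.0519&1&1&1&0.917&0.805\\
4&0.947&0.0396&1&1&1&1&0.945\\
5&0.965&0.0319&1&1&1&1&1\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Values at the ends of the phases]\label{lem:phases}
For $K\le5$, the values of $\rho_1,\ldots,\rho_5$ at the end of phase $K$ are at least the entries in row $K$ of Table~\ref{tab:phases}.
\end{lemma}
\emph{Proof.}
Within each phase use the variable $s=\int db/\mu$, measured from the start of the phase. The left side of \eqref{eq:rho} becomes $d\rho_n/ds$, and $\mu$ is proportional to $e^{-(1+1/K)s}$.

Phase one ends at $s=1$. Substitution verifies that its solution is
\[
 \rho_n=n\Big(s-\sum_{j=1}^{n-1}\frac{(1-e^{-s})^j}{j}\Big),\qquad n\ge1.
\]
At $s=1$ we obtain $\rho_1=1$, and $\rho_2,\ldots,\rho_5$ exceed $0.7357$, $0.5042$, $0.3355$ and $0.2199$.

For $K\ge2$, phase $K$ ends when $e^{-s}$ equals $p=r_K^K$. The system \eqref{eq:rho} has the constant solution $\bar\rho_n=\prod_{j=K}^nj/(j-1/K)$. The differences $\delta_n=\bar\rho_n-\rho_n$ satisfy $d\delta_n/ds=n(\delta_{n-1}-\delta_n)+\delta_n/K$, with $\delta_{K-1}=0$. Apart from the factor $e^{s/K}$, this is the equation for $n$ particles that die independently at rate one. Hence
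\begin{equation}\label{eq:update}
 \rho_n^{\rm end}=\bar\rho_n-\frac1{r_K}\sum_{j=K}^n\binom njp^j(1-p)^{n-j}\big(\bar\rho_j-\rho_j^{\rm start}\big).
\end{equation}
All numbers on the right are rational. Inserting row $K-1$ of the table gives the following lower bounds on $(\rho_K^{\rm end},\ldots,\rho_5^{\rm end})$:
\[
\begin{array}{ll}
 K=2:\ (1.0010,\ 0.8653,\ 0.7065,\ 0.5610),\qquad& K=4:\ (1.0005,\ 0.9451),\\
 K=3:\ (1.0005,\ 0.9178,\ 0.8060),& K=5:\ (1.0005).
\end{array}
\]
Each is at least the corresponding entry in row $K$.\hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{thm:main}, part 1.}
We check that \eqref{eq:equal-H} is a potential. We have $H_0(b)=b$ and $H_n(0)=1$ for $n\ge1$, which is (P1). By Lemma~\ref{lem:phases}, the coefficients can only drop when a new phase starts, which is (P2). An open set in phase $K$ has size $n<K$, and then $H_{n+1}-H_n=\mu\rho_n=\mu$. This is (P3).

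For $|A|=n$, the left side of (P4) is $G_n=H_n'+n\rho_{n-1}$, with $G_0=1$. If $n\le K$, then $H_n=b+n\mu$ and
\[
 G_n=1-n(1+1/K)+n=1-n/K.
\]
This is at most one for $n<K$ and is zero for $n=K$. If $K\le n\le5$, then \eqref{eq:rho} gives
\[
 G_{n+1}-G_n=\mu\rho_n'-(1+1/K)\rho_n+(n+1)\rho_n-n\rho_{n-1}=0.
\]
Thus $G_n=0$ for all $n\ge K$, and (P4) holds. Proposition~\ref{prop:potential} gives the ratio $8/15$.\hfill$\square$

\section{Arbitrary weights}\label{sec:weighted}
A light claimant is a poor backup for a heavy one, because its claim is usually cancelled first. We therefore allow at most two claimants, and we set each credit slightly below the value of a lone claim. The difference pays for a light claim that becomes redundant. Put
\[
 \eta=\frac2{75},\qquad\theta=\frac1{1+\eta}=\frac{75}{77},\qquad\xi=\frac3{40},\qquad
 \gamma=\frac{1-\xi}{2+\eta},\qquad\Gamma=0.505.
\]
Call $i$ \emph{strong} at level $b$ if $b\le\gamma w_i$, and \emph{weak} otherwise. The open sets are the empty set and the singletons of weak resources. Define
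\[
\begin{array}{lll}
 h_i(b)=w_i-(2+\eta)b,&\mu_i(b)=\theta h_i(b)&\text{if $i$ is strong},\\[3pt]
 h_i(b)=\mu_i(b),&\mu_i(b)=\theta\xi w_i-\frac32(b-\gamma w_i)\quad&\text{if $i$ is weak}.
\end{array}
\]
The function $\mu_i$ is continuous. It is positive on $[0,\Gamma w_i]$ because $\gamma+\frac23\theta\xi>0.5051$. In both ranges $\mu_i'\le-3/2$ and $h_i\ge\mu_i$.

Set $H(b,\varnothing)=b$ and $H(b,\{i\})=b+h_i(b)$. For a pair with $w_i\le w_j$, set
\begin{equation}\label{eq:pair}
 H(b,\{i,j\})=
 \begin{cases}
 b+h_j(b)+u(b),&b\le\gamma w_i,\\
 b+\mu_i(b)+\mu_j(b),&b>\gamma w_i,
 \end{cases}
 \qquad\text{where}\quad
 u(0)=0,\quad u'=\frac{h_i-u}{\mu_j}-\frac u{\mu_i}.
\end{equation}
The only delicate point is the jump between the two cases.

\begin{lemma}[The value of a backup]\label{lem:backup}
At $b=\gamma w_i$ we have $h_j+u\ge\mu_i+\mu_j$.
\end{lemma}
\emph{Proof.}
By scaling, take $w_i=1$ and $w_j=1+\Delta$. By continuity we may assume $\Delta>0$. At level $\gamma$ both resources are strong, with $h_i=\xi$ and $h_j=m:=\xi+\Delta$. Since $1-\theta=\theta\eta$, the claim is
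\begin{equation}\label{eq:backup-goal}
 u(\gamma)/\theta+\eta m\ge\xi.
\end{equation}

\emph{Step 1: an explicit lower bound.}
Solve the linear equation in \eqref{eq:pair} and substitute $p=h_i(b)$. With $\kappa=2/(1+\theta)=77/76$,
\[
 u(\gamma)=\frac\kappa2\int_\xi^1\frac p{p+\Delta}\Big(\frac{\xi m}{p(p+\Delta)}\Big)^{\kappa/2}dp.
\]
The fraction in parentheses is at least $\xi^2$, and $\kappa\xi^{\kappa-1}>0.979>\theta$. Therefore
\[
 \frac{u(\gamma)}\theta\ge\frac{\sqrt{\xi m}}2\int_\xi^1\frac{\sqrt p\,dp}{(p+\Delta)^{3/2}}
 =\sqrt{\xi m}\,\big[(\artanh y-y)-(\artanh\zeta-\zeta)\big],
\]
where $y=(1+\Delta)^{-1/2}$ and $\zeta=\sqrt{\xi/m}\in(0,1)$. Note that $\xi=\zeta\sqrt{\xi m}$ and $m=\sqrt{\xi m}/\zeta$. Also $y=\zeta/\sqrt{\xi+(1-\xi)\zeta^2}$, which increases with $\zeta$. Thus \eqref{eq:backup-goal} follows if
\[
 J(\zeta):=\frac\eta\zeta-f(\zeta)\ge0\quad\text{on }(0,1),\qquad\text{where}\quad f(\zeta)=\artanh\zeta-\artanh y+y.
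\]

\emph{Step 2: locating the minimum.}
Differentiation gives $(1-\zeta^2)f'(\zeta)=1-y^3/\zeta$. With $z=\zeta^2$,
\[
 (1-z)J'(\zeta)=\frac z{(\xi+(1-\xi)z)^{3/2}}-\frac{\eta+(1-\eta)z}z.
\]
Hence $J'$ has the sign of
\[
 \psi(z)=2\log z-\log\big(\eta+(1-\eta)z\big)-\tfrac32\log\big(\xi+(1-\xi)z\big).
\]
This function is concave in $\log z$. We have $\psi(0.26^2)<-0.03$, $\psi(0.27^2)>0.01$ and $\psi(1)=0$. So $J$ decreases on $(0,0.26]$ and is nondecreasing on $[0.27,1)$. Its minimum lies in $[0.26,0.27]$.

\emph{Step 3: evaluation.}
On this interval $y>0.7$, so $y^3>\zeta$ and $f$ decreases. Consequently $f(\zeta)\le f(0.26)<0.098$, whereas $\eta/\zeta\ge\eta/0.27>0.098$. Thus $J>0$ throughout.\hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{thm:main}, part 2.}
Condition (P1) holds because $h_i(0)=w_i$ and $u(0)=0$. As $b$ increases through $\gamma w_i$, the function $h_i$ drops from $\xi w_i$ to $\theta\xi w_i$. The potential of a pair has one jump, which is downward by Lemma~\ref{lem:backup}. This proves (P2).

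A claim by $i$ on the empty set adds $h_i\ge\mu_i$. If $i$ joins a weak resource $j$, then the lighter of the two is weak, so the potential changes from $b+\mu_j$ to $b+\mu_i+\mu_j$. This proves (P3).

For (P4), the left side equals one at the empty set. At a weak singleton, which is open, it equals $1-\frac32+1\le1$. At a strong singleton it equals $1-(2+\eta)+1/\theta=0$. Now take a pair with $w_i\le w_j$. If $b>\gamma w_i$, then $\partial_bH\le1-\frac32-\frac32=-2$, and each of the two quotients in (P4) is at most one because $h_i\ge\mu_i$ and $h_j\ge\mu_j$. If $b<\gamma w_i$, the left side is
\[
 1-(2+\eta)+u'+\frac u{\mu_i}+\frac{h_j+u-h_i}{\mu_j},
\]
which is zero by \eqref{eq:pair} and $h_j/\mu_j=1+\eta$. Proposition~\ref{prop:potential} gives the ratio $0.505$.\hfill$\square$

\section{Reaching $1-1/e$}\label{sec:optimal}
We now analyze Perturbed Greedy, which cancels nothing. Let $P_t$ be the winning bid at request $t$, with $P_t=0$ on rejection. Give a unit of $i$ with bid $b$ the credit $w_i-b$ for each use, and let $\alpha_i$ be the expected total credit of resource $i$. Then
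\begin{equation}\label{eq:split}
 \E[\ALG]=\sum_i\alpha_i+\sum_t\E P_t.
\end{equation}
As in Section~\ref{sec:reveal}, give each unit its own list of durations. The set $U(b)=\{t:P_t\le b\}$ consists of the requests not taken by a unit with bid above $b$. It depends only on those units and their lists, and a unit with bid $b$ scans it. A bid of resource $i$ has density $1/(w_i-b)$ on $(0,cw_i)$.

\subsection{Poisson supply}
\emph{Proof of Theorem~\ref{thm:poisson}.}
The bids of resource $i$ form a Poisson process with intensity $\lambda_i\,db/(w_i-b)$ on $(0,cw_i)$. Let $x$ be optimal for $\LP(\lambda)$. Apply \eqref{eq:mecke}, and then Lemma~\ref{lem:scan} to the vector $(x_{it}/\lambda_i)_t$:
\[
 \alpha_i=\lambda_i\int_0^{cw_i}\E\,g_i(U(b))\,db
 \ge\sum_tx_{it}\int_0^{cw_i}\Pr\{P_t\le b\}\,db
 \ge\sum_tx_{it}(cw_i-\E P_t).
\]
Substituting in \eqref{eq:split} and using $\sum_ix_{it}\le1$ proves the guarantee.

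For the upper bound we use the triangular instance of \cite{kvv}, with the calculation in \cite{cheng}. Take $n$ groups of $m$ resources, each with weight one, mean one and infinite duration. Order the groups uniformly at random. For $k=1,\ldots,n$, send a batch of $m$ requests compatible with the groups in positions $k,\ldots,n$. Let $my_k$ be the expected number of requests served in batch $k$, and put $Y=\sum_ky_k$.

Given everything observed through batch $k$, including the supply, the last group is uniform among the $n-k+1$ remaining groups. Its expected number of units is $m$. Hence $\sum_ky_k/(n-k+1)\le1$. Since $0\le y_k\le1$ and the coefficients increase with $k$, this sum is at least $\int_0^Ydv/(n+1-v)$. It follows that $Y\le c(n+1)$. The benchmark serves each batch from the group in that position. It earns at least $n\,\E\min\{m,Z\}\ge n(m-\sqrt m)$, where $Z$ is Poisson with mean $m$. Some fixed order is at least as bad for the policy as the average. Let $m$ and $n$ grow.\hfill$\square$

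\paragraph{Correlated supply.}
Perturbed Greedy does not use the means. We may therefore let the vector $\lambda$ be random, with any joint law, and condition on it. The ratio $1-1/e$ against the expected benchmark reward thus extends to all mixed Poisson supplies, including geometric and negative binomial inventories and supplies driven by a common shock.

\subsection{One unit against a spread allocation}
With exactly one unit, the rate at which $i$ appears at a level depends on whether it has appeared already. If many resources share the mass of a request, these fluctuations average out.

\medskip
\emph{Proof of Theorem~\ref{thm:spread}.}
Let $b_i$ be the bid of $i$. For $0<b<cw_i$ put
\[
 Q_i(b)=\Pr\{b_i\le b\}=-\log(1-b/w_i)\ge b/w_i,\qquad L_i(b)=\frac{\one\{b_i\le b\}}{Q_i(b)}.
\]
The set $U(b)$ does not depend on the value of $b_i$ as long as $b_i\le b$. Its law given $b_i=b$ is therefore its law given $b_i\le b$. By Lemma~\ref{lem:scan},
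\[
 \alpha_i=\int_0^{cw_i}\E\big[g_i(U(b))\mid b_i\le b\big]\,db
 \ge\sum_tx_{it}\int_0^{cw_i}\E\big[L_i(b)\one\{P_t\le b\}\big]\,db.
\]
Let $I(b)=\{i:\varepsilon w_i<b<cw_i\}$ and $S_t(b)=\sum_{i\in I(b)}x_{it}L_i(b)$. Equation~\eqref{eq:split} gives
\begin{equation}\label{eq:min}
 \E[\ALG]\ge\sum_t\int_0^\infty\E\big[\one\{P_t>b\}+S_t(b)\one\{P_t\le b\}\big]\,db
 \ge\sum_t\int_0^\infty\E\min\{1,S_t(b)\}\,db.
\end{equation}
The right side no longer involves the run of the algorithm.

Fix $t$ and $b$. The variable $S=S_t(b)$ has mean $z=\sum_{i\in I(b)}x_{it}\le1$. The bids are independent, so its variance satisfies $\sigma^2\le\varepsilon\sum_{i\in I(b)}x_{it}w_i/b$. Let $\delta=\sqrt{\varepsilon\log(1/\varepsilon)}<1$. Apply the inequality $(v-a)_+\le v^2/(4a)$ with $v=S-z+\delta z$ and $a=1-z+\delta z\ge\delta$. This gives
\[
 \E\min\{1,S\}=z-\E(S-1)_+\ge z-\frac{\sigma^2}{4\delta}-\frac{\delta z}4.
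\]
Put $M_t=\sum_iw_ix_{it}$. Integration over $b$ gives $\int z\,db=(c-\varepsilon)M_t$ and $\int\sigma^2db\le\delta^2M_t$. The term for $t$ in \eqref{eq:min} is therefore at least $(c-\varepsilon-\delta/2)M_t$.\hfill$\square$

\section{Conclusion}
For one unit of each resource and arbitrary usage distributions, Poisson replacement earns $8/15$ of the fluid LP with equal weights and $0.505$ with arbitrary weights. Under Poisson supply, the optimal ratio is exactly $1-1/e$, as it is without reuse. The proofs use only one property of a reusable resource: accepting whenever free is optimal on any fixed set of requests.

The worst-case ratio for exactly one unit is still undetermined. By Theorem~\ref{thm:poisson}, any obstruction to $1-1/e$ must disappear when each unit is replaced by a Poisson number of units with mean one. By Theorem~\ref{thm:spread}, it must involve inputs whose near-optimal allocations put substantial mass on single edges. We expect that no such obstruction exists.
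\begin{conjecture}
With one unit of each resource, arbitrary weights and arbitrary known duration distributions, some online policy earns $(1-1/e)\LP$ in expectation on every input.
\end{conjecture}
It is also open whether the ratios of Theorem~\ref{thm:main} can be attained without samples from the duration distributions.

\end{document}
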